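\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Auteq}{Auteq}
\newcommand{\D}{\mathrm{D}}
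\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Kb}{\mathrm{K^b}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\tr}{\tau_{\geq -1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A Short Route to the Tilting Theory of Contraction Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
August proved that the standard derived equivalences between the contraction algebras of a complete local isolated cDV singularity are governed by the Deligne groupoid of a hyperplane arrangement. We give a short proof of the whole result: the explicit two-sided tilting complexes, the rule for composing them, the faithfulness of the resulting action, and the classification of standard equivalences. The first two rest on one truncation lemma, and the last two on one induction on the length of a path. Normal forms, stability conditions and silting-discreteness are not needed.
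\end{abstract}
\subjclass[2020]{Primary 16E35; Secondary 14E30, 16G50, 20F36}
\maketitle

\section{Introduction}

Each minimal model of a complete local isolated cDV singularity $\Spec R$ has a finite dimensional algebra attached to it, the contraction algebra of Donovan--Wemyss \cite{DW}. In \cite{Au2}, August constructed standard derived equivalences between these algebras, found all the relations among them, and showed that they generate every other standard equivalence. This paper proves these results again, in full, by a more direct argument.

\subsection{Background and Motivation}
Minimal models of $\Spec R$ correspond to basic maximal rigid Cohen--Macaulay modules $M$, and flops correspond to mutations $M\mapsto\nu_iM$ \cite{We}. These modules also label the chambers $C_M$ of a hyperplane arrangement $\cH$ in $\mathbb{R}^n$. Write
\[
\Lambda_M=\End_R(M),\qquad A_M=\uEnd_R(M),\qquad T_{MN}=\Hom_R(M,N),
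\]
so that $A_M$ is the contraction algebra. By \cite{IW}, the bimodule $T_{MN}$ gives a derived equivalence between $\Lambda_M$ and $\Lambda_N$. The problem is to pass these equivalences to the quotients $A_M$ and $A_N$, and then to understand their composites.

The solution in \cite{Au2} has three main parts. The equivalences are built by a calculation with explicit resolutions, which Kortegaard \cite{Ko} later carried over to more general Frobenius categories. Their composition and faithfulness are treated using the results of Hirano--Wemyss \cite{HW}, by following simple modules along the Deligne normal form as in \cite{BT,HW}. That they generate all standard equivalences is deduced from \cite{Au1}.

August--Wemyss \cite{AW} gave a shorter proof of faithfulness, free of normal forms, and also classified the one-sided tilting complexes. Their proof takes Theorems \ref{intro1} and \ref{intro2} below as input. It then shows, with the help of a Fourier--Mukai argument, that the stability manifold of $A_M$ covers $\mathbb{C}^n\setminus\cH_{\mathbb C}$, and uses silting-discreteness \cite{Au1} and the contractibility theorem of \cite{PSZ} to see that this cover is universal.

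\subsection{Results and Method}
The following five statements are Theorems 1.1--1.5 of \cite{Au2}. All rigid modules are taken to be basic and to contain $R$ as a summand. Put
\begin{equation}\label{defT}
\cT_{MN}=\tr\bigl(A_N\Lt_{\Lambda_N}T_{MN}\Lt_{\Lambda_M}A_M\bigr).
\end{equation}

\begin{theorem}[Theorem \ref{square}]\label{intro1}
Let $M$ and $N$ be rigid, and assume either that $N=\nu_iM$ or that both are maximal rigid. Then $\cT_{MN}$ is a two-sided tilting complex, and the following diagram commutes, where the rows are restriction of scalars.
\[
\begin{CD}
\Db(A_M) @>>> \Db(\Lambda_M)\\
@V{\RHom(\cT_{MN},-)}VV @VV{\RHom(T_{MN},-)}V\\
\Db(A_N) @>>> \Db(\Lambda_N)
\end{CD}
\]
\end{theorem}

From here on the modules in this introduction are maximal rigid. To the wall crossing $C_M\to C_{\nu_iM}$ assign the functor $F_i=\RHom(\cT_{M,\nu_iM},-)$. To a path $\alpha$ assign the composite $F_\alpha$, using $F_i^{-1}$ when an arrow is traversed backwards.

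\begin{theorem}[Theorem \ref{composing}]\label{intro2}
If $\alpha\colon C_M\to C_N$ is a positive path of minimal length, then $F_\alpha\cong\RHom(\cT_{MN},-)$.
\end{theorem}

\begin{theorem}[Theorem \ref{summary}]\label{intro3}
Up to algebra isomorphism, the standard equivalences out of $\Db(A_M)$ induced by basic two-term tilting complexes are exactly the $F_\alpha$ with $\alpha$ a positive path of minimal length starting at $C_M$.
\end{theorem}

\begin{theorem}[Theorem \ref{faithful}]\label{intro4}
The assignment $\alpha\mapsto F_\alpha$ is a faithful functor on the Deligne groupoid of $\cH$. In particular it gives an injective homomorphism
\[
\pi_1(\mathbb{C}^n\setminus\cH_{\mathbb C})\longrightarrow\Auteq\Db(A_M).
\]
\end{theorem}

\begin{theorem}[Theorem \ref{summary}]\label{intro5}
Up to algebra isomorphism, every standard equivalence from $A_M$ to a basic algebra is a composite of the $F_i$ and their inverses.
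\end{theorem}

The proof has two ideas. The first is to truncate before computing anything. Let $e\in\Lambda_M$ be the idempotent of the summand $R$. A complex with cohomology in degrees $-1$ and $0$ killed by $e$ is unchanged by $\tr(-\Lt_{\Lambda_M}A_M)$. Applied once on each side, this identifies $\cT_{MN}$ with both $A_N\Lt T_{MN}$ and $T_{MN}\Lt A_M$, and Theorem \ref{intro1} follows formally. The Tor vanishing behind this already occurs in \cite[3.8, 4.11]{Au2}, and belongs to the theory of idempotent ideals of \cite{APT}. The saving comes from using it first and symmetrically.

The second idea is that the order on tilting complexes detects when one positive path begins with another (Proposition \ref{key}). A complex lies below the $i$th mutation of $A_M$ exactly when the $i$th projective is absent from its degree zero term. So a complex below two mutations lies below the opposite vertex of the polygon they span, and one can induct on length. This gives Theorems \ref{intro3}--\ref{intro5} together, and also the classification of tilting complexes in \cite{AW}. The induction is modelled on the arguments for positive braids of Garside \cite{G} and Deligne \cite{De}. Related comparisons of braid groups with posets of tilting objects or t-structures appear in \cite{AM,MY,QW}.

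From the literature on cDV singularities we quote only the background in \S\ref{prelim}, chiefly the tilting property of $T_{MN}$ and the construction of $\cH$. No result of \cite{Au1,Au2,AW,HW} is used.

\subsection{Conventions}
Algebras are over $\mathbb{C}$, and modules are right modules unless stated otherwise. We write $\D(A)$ for the derived category of all modules and $\Db(A)$ for the bounded derived category of finitely generated modules. A \emph{$B$-$A$-complex} is an object of the derived category of $B$-$A$-bimodules, and isomorphisms of $B$-$A$-complexes are taken in that category. Restriction of scalars is left out of the notation, and $\tr$ is the truncation that keeps the cohomology in degrees $\geq-1$. Paths and maps compose from right to left.

\section{Preliminaries}\label{prelim}

\subsection{General Setting}
Throughout, $R$ is a complete local isolated cDV singularity, and so is a normal hypersurface of dimension three. The category $\CM R$ of maximal Cohen--Macaulay modules is Krull--Schmidt and Frobenius, with the free modules as its projective objects. Its stable category is Hom-finite and satisfies $\Omega^2\cong\mathrm{id}$; see \cite[\S1]{BIKR}.

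A module $M\in\CM R$ is \emph{rigid} if $\Ext^1_R(M,M)=0$. It is \emph{maximal rigid} if, in addition, $X\in\add M$ whenever $X\in\CM R$ and $M\oplus X$ is rigid. Since $\Omega\cong\Omega^{-1}$, a rigid module satisfies
\begin{equation}\label{rigid}
\uHom_R(\Omega^{-1}M,M)=0=\uHom_R(M,\Omega M).
\end{equation}
Our rigid modules always have the form $M=R\oplus M_1\oplus\dots\oplus M_n$, with indecomposable and pairwise non-isomorphic summands. For every such $M$, the letter $e$ denotes the idempotent of $\Lambda_M$ given by $R$. Then $A_M=\Lambda_M/\Lambda_Me\Lambda_M$ is a basic finite dimensional algebra. Its indecomposable projectives are $P_k=\uHom_R(M,M_k)$ for $1\leq k\leq n$, with simple tops $S_k$.

\subsection{Mutation}
For $1\leq i\leq n$, the minimal left $\add(M/M_i)$-approximation of $M_i$ gives the \emph{exchange sequence}
\[
0\to M_i\to V_i\to K_i\to0,\qquad V_i\in\add(M/M_i).
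\]
The mutation $\nu_iM=M/M_i\oplus K_i$ is rigid, and is maximal rigid if $M$ is \cite[\S6]{IW}.

\begin{theorem}[{\cite[4.17, 6.14]{IW}}]\label{IW}
Let $M,N$ be rigid, with $N=\nu_iM$ or with both maximal rigid. Then $T=T_{MN}$ is a tilting $\Lambda_M$-module of projective dimension at most one, with endomorphism ring $\Lambda_N$.
\end{theorem}

Part of this statement is an exact sequence $0\to\Lambda_M\to T^0\to T^1\to0$ with $T^0,T^1\in\add T$. Applying $\Hom_{\Lambda_M}(-,T)$ shows that $T$ also has projective dimension at most one as a left $\Lambda_N$-module. Multiplying instead by $e$ gives an exact sequence of $R$-modules
\begin{equation}\label{cores}
0\to M\xrightarrow{\,a\,}N^0\xrightarrow{\,b\,}N^1\to0,\qquad N^0,N^1\in\add N.
\end{equation}

\subsection{The Hyperplane Arrangement}
Fix a maximal rigid module $M$ with $n$ non-free summands. The arrangement is constructed as follows.

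\begin{theorem}[{\cite[\S1.3, \S5, 6.9]{We}}]\label{We}
Every maximal rigid module is an iterated mutation of $M$. There is a finite arrangement $\cH$ of linear hyperplanes in $\mathbb{R}^n$ and a bijection $N\mapsto C_N$ from maximal rigid modules to chambers of $\cH$. The chamber of $\nu_{i_m}\cdots\nu_{i_1}M$ consists of those $\vartheta$ whose coordinates all become positive after making, for each mutation $\nu_i$ in turn, the substitution
\[
\vartheta_i\mapsto-\vartheta_i,\qquad\vartheta_j\mapsto\vartheta_j+b_j\vartheta_i\quad(j\neq i).
\]
Here $b_j$ is the multiplicity of the $j$th summand in the middle term of the exchange sequence.
\end{theorem}

We restate this without coordinates. Let $[X]\in\Cl(R)\otimes\mathbb{R}$ be the determinant class of a finitely generated module $X$. It is additive on short exact sequences, and $[R]=0$.

The classes $[M_1],\dots,[M_n]$ are linearly independent. Indeed, the $M_k$ are the global sections of vector bundles on a minimal model $Y$ whose determinants are, up to sign, dual to the exceptional curves \cite[\S3.5]{VdB}, \cite[4.10]{We}. Moreover $\Pic Y\subseteq\Cl(Y)=\Cl(R)$, because $Y\to\Spec R$ is small.

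Identify $\mathbb{R}^n$ with the span of the $[M_k]$. Each exchange sequence of a maximal rigid $N$ gives $[N_i]+[K_i]=\sum_{j\neq i}b_j[N_j]$. So the substitution in Theorem \ref{We} is just the change of coordinates from the basis given by $N$ to the basis given by $\nu_iN$. Hence, for every maximal rigid $N$, the classes $[N_1],\dots,[N_n]$ form a basis and
\begin{equation}\label{chamber}
C_N=\mathbb{R}_{>0}[N_1]+\dots+\mathbb{R}_{>0}[N_n].
\end{equation}
In particular $\cH$ is simplicial and does not depend on $M$, and $[N]\in C_N$. The chambers adjacent to $C_N$ are the $C_{\nu_iN}$, and the wall between $C_N$ and $C_{\nu_iN}$ is spanned by the $[N_j]$ with $j\neq i$.

\subsection{Derived Equivalences}
A complex $P\in\Kb(\proj A)$ is \emph{tilting} if it generates $\Kb(\proj A)$ as a thick subcategory and $\Hom(P,P[p])=0$ for $p\neq0$. It is \emph{two-term} if it is isomorphic to a complex of projectives in degrees $-1$ and $0$.

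For a $B$-$A$-complex $X$, the functor $\RHom_A(X,-)\colon\D(A)\to\D(B)$ is an equivalence if and only if $X$ is a tilting complex over $A$ and the action map $B\to\End_{\D(A)}(X)$ is bijective \cite[8.1.4]{Ke}. Then $X$ is a \emph{two-sided tilting complex} and the equivalence is called \emph{standard}. Its inverse is $-\Lt_BX$. For the algebras considered here it restricts to $\Kb(\proj)$ and to $\Db$. Composites and inverses of standard equivalences are standard, and any two derived equivalent algebras are related by a standard equivalence \cite{Ri}.

\section{Standard Equivalences}\label{standard}

\begin{setup}\label{setup}
Let $M,N$ be as in Theorem \ref{IW}. Abbreviate
\[
\Lambda=\Lambda_M,\quad A=A_M,\quad\Gamma=\Lambda_N,\quad B=A_N,\quad T=T_{MN},\quad\cT=\cT_{MN}.
\]
\end{setup}

The aim of this section is the following form of Theorem \ref{intro1}.

\begin{theorem}\label{square}
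In Setup \ref{setup} there are isomorphisms
\begin{align}
\cT&\cong B\Lt_\Gamma T&&\text{of $B$-$\Lambda$-complexes},\label{left}\\
\cT&\cong T\Lt_\Lambda A&&\text{of $\Gamma$-$A$-complexes}.\label{right}
\end{align}
Moreover $\cT$ is a two-sided tilting complex, and $\RHom_A(\cT,Z)\cong\RHom_\Lambda(T,Z)$ in $\D(\Gamma)$, naturally in $Z\in\D(A)$.
\end{theorem}

\subsection{The Truncation Lemma}
This lemma needs only that $M$ is rigid.

\begin{lemma}\label{trunc}
Let $E$ be an algebra, and let $X$ be an $E$-$\Lambda$-complex whose cohomology lies in degrees $-1$ and $0$ and is killed by $e$.
\begin{enumerate}
\item There is an isomorphism $X\cong\tr(X\Lt_\Lambda A)$ of $E$-$\Lambda$-complexes.
\item If $X$ is the restriction of an $E$-$A$-complex, then there is such an isomorphism of $E$-$A$-complexes.
\end{enumerate}
The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
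Let $I=\Lambda e\Lambda$, the ideal of maps that factor through a free module. Choose embeddings $M\to L_0$ and $\Omega^{-1}M=L_0/M\to L_1$ into free modules, with cokernels in $\CM R$. The maps $M\to M$ that factor through $L_0$ are those in $I$. By \eqref{rigid}, every map $\Omega^{-1}M\to M$ factors through $L_1$. Thus
\[
\Hom_R(L_1,M)\to\Hom_R(L_0,M)\to I\to0
\]
is exact. So the left module $I$ has a projective resolution whose terms in degrees $0$ and $-1$ are sums of copies of $\Lambda e$.

If $W$ is a module with $We=0$, it follows that $W\Lt_\Lambda I$ has no cohomology in degrees $\geq-1$. The same is then true of $X\Lt_\Lambda I$. By the triangle
\[
X\Lt_\Lambda I\to X\xrightarrow{\ \eta\ }X\Lt_\Lambda A\to(X\Lt_\Lambda I)[1],
\]
the map $H^p(\eta)$ is bijective for all $p\geq-1$. This proves (1).

In the situation of (2), multiplication $\mu\colon X\Lt_\Lambda A\to X$ is a morphism of $E$-$A$-complexes with $\mu\eta=\mathrm{id}$. Hence $H^p(\mu)$ is bijective for $p\geq-1$, and $\tr\mu$ is the required isomorphism.

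For the other side, use free covers of $M$ and $\Omega M$ and the second half of \eqref{rigid}.
\end{proof}

\subsection{Proof of Theorem \ref{square}}
The complex $B\Lt_\Gamma T$ has cohomology only in degrees $-1$ and $0$, because $T$ has projective dimension at most one over $\Gamma$. Since $Te=\Hom_R(R,N)=\Gamma e$, we have $(B\Lt_\Gamma T)e\cong Be=0$. So Lemma \ref{trunc}(1) gives \eqref{left}. Symmetrically, $eT=e\Lambda$, and the left-hand version of the lemma for $\Gamma$, applied to $T\Lt_\Lambda A$, gives \eqref{right}. The last assertion of the theorem follows from \eqref{right} by adjunction.

As $T$ is perfect and generates $\Kb(\proj\Lambda)$, \eqref{right} shows that $\cT$ is perfect and generates $\Kb(\proj A)$. Using \eqref{right}, then \eqref{left}, and then the equivalence $-\Lt_\Gamma T$, we obtain
\begin{align*}
\Hom_{\D(A)}(\cT,\cT[p])&\cong\Hom_{\D(\Lambda)}(T,\cT[p])\\
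&\cong\Hom_{\D(\Lambda)}(T,B\Lt_\Gamma T[p])\cong\Hom_{\D(\Gamma)}(\Gamma,B[p]).
\end{align*}
These isomorphisms respect the left action of $B$ on the second arguments. So the groups vanish for $p\neq0$, and $\End_{\D(A)}(\cT)$ is free of rank one as a left $B$-module. The action map $B\to\End_{\D(A)}(\cT)$ is therefore injective, and it is bijective by comparing dimensions. \qed

\begin{corollary}\label{shape}
In Setup \ref{setup}, regard $\cT$ as a complex of right $A$-modules.
\begin{enumerate}
\item It is two-term, and has $P_k$ as a summand whenever $M_k$ is a summand of $N$.
\item If $0\to M^1\to M^0\to N\to0$ is exact with $M^0,M^1\in\add M$, then $\cT$ is isomorphic to $\uHom_R(M,M^1)\to\uHom_R(M,M^0)$, in degrees $-1$ and $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both parts follow from \eqref{right}. In (2), rigidity of $M$ ensures that $\Hom_R(M,-)$ takes the sequence to a projective resolution of $T$.
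\end{proof}

\section{Composition}\label{composition}

For the rest of the paper, $M$ and $N$ are maximal rigid.

\subsection{The Deligne Groupoid}
Form the directed graph whose vertices are the chambers of $\cH$, with an arrow $s_i\colon C_N\to C_{\nu_iN}$ for each $N$ and $i$. A \emph{positive path} is a directed path in this graph, and an \emph{atom} is a positive path of minimal length between its endpoints. A positive path is an atom if and only if it crosses no hyperplane twice. It then crosses exactly the hyperplanes separating its endpoints \cite[\S1]{De}.

Let $\sim$ be the smallest equivalence relation on positive paths that is compatible with composition and identifies atoms with the same endpoints. It preserves length. We say that $\beta$ \emph{begins with} $\alpha$ if $\beta\sim\gamma\alpha$ for some positive path $\gamma$. The \emph{Deligne groupoid} $\cG$ is obtained from the category of positive paths modulo $\sim$ by inverting all morphisms. Its vertex groups are isomorphic to $\pi_1(\mathbb{C}^n\setminus\cH_{\mathbb C})$ \cite{De,P,S}.

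Write $\Delta$ for an atom from a chamber $C$ to $-C$, and $\Delta^m$ for a composite of $m$ such atoms, the source being determined by the context. Negative powers denote inverses. The next lemma is classical \cite{De}.

\begin{lemma}\label{atoms}
\begin{enumerate}
\item An atom $C\to C'$ begins with $s_i$ if the wall of $C$ crossed by $s_i$ separates $C$ from $C'$.
\item Let $\alpha$ be a positive path with the same source as $\Delta$. Then $\Delta$ begins with $\alpha$ if and only if $\alpha$ is an atom.
\item For each morphism $g$ of $\cG$ and all large $m$, the morphism $\Delta^mg$ is represented by a positive path.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arrow $s_i$ followed by an atom to $C'$ crosses no hyperplane twice.

(2) An atom $C\to C'$ followed by an atom $C'\to-C$ crosses every hyperplane once. Conversely, if $\Delta\sim\gamma\alpha$ then $\gamma\alpha$ has minimal length, and hence so does $\alpha$.

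(3) Given an arrow $s\colon C\to C'$, let $\bar s\colon-C\to-C'$ be the opposite arrow and let $\gamma\colon C'\to-C$ be an atom. Then $\gamma s\sim\Delta$ and $\bar s\gamma\sim\Delta$, so in $\cG$ we have $\Delta s=\bar s\Delta$ and $\Delta s^{-1}=\gamma$. Thus $\Delta$ can be moved through any word for $g$, and one copy of it removes one inverse arrow.
\end{proof}

\subsection{Crossing One Wall}
We first compose the bimodules $T_{MN}$. The result is known \cite[4.6]{HW}, but it has a quick direct proof. The first paragraph is the usual sign-coherence argument, as in \cite{DK}.

\begin{lemma}\label{wall}
Let $N'=\nu_iN$, and suppose that $C_M$ and $C_N$ lie on the same side of the wall between $C_N$ and $C_{N'}$. Then composition of maps gives an isomorphism of $\Lambda_{N'}$-$\Lambda_M$-complexes
\[
T_{NN'}\Lt_{\Lambda_N}T_{MN}\xrightarrow{\ \sim\ }T_{MN'}.
\]
\end{lemma}

\begin{proof}
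After cancelling isomorphic components, we may assume that the map $b$ in \eqref{cores} lies in the radical of $\CM R$. Let $h\colon N^0\to N^1$ be any map. Since $\Ext^1_R(M,M)=0$, we can write $ha=bu$ with $u\colon M\to N^0$. Since $\Ext^1_R(N^1,N^0)=0$, we can write $u=va$. Then $(h-bv)a=0$, so $h=bv+wb$ for some $w$, and $h$ lies in the radical. Hence $N^0$ and $N^1$ have no indecomposable summand in common.

By hypothesis and \eqref{chamber}, the coefficient of $[N_i]$ in $[M]=[N^0]-[N^1]$ is positive. So $N_i$ occurs in $N^0$ and not in $N^1$, and therefore $N^1\in\add N'$.

Adding $N/N_i$ to the exchange sequence gives an exact sequence
\begin{equation}\label{exch}
0\to N_i\to V\to N'\to0,\qquad V\in\add N.
\end{equation}
Any map $M\to N'$ extends to $N^0$, because $\Ext^1_R(N^1,N')=0$. The extension lifts to $V$, because $\Ext^1_R(N^0,N_i)=0$. Thus \eqref{exch} stays exact under $\Hom_R(M,-)$.

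Finally, $\Hom_R(N,-)$ takes \eqref{exch} to a projective resolution of $T_{NN'}$. Tensoring this resolution with $T_{MN}$ gives $\Hom_R(M,N_i)\to\Hom_R(M,V)$. We have just shown that this map is injective with cokernel $T_{MN'}$.
\end{proof}

\subsection{Composition Along an Atom}
Recall that $F_\alpha$ denotes the composite of the functors $F_i=\RHom(\cT_{N,\nu_iN},-)$ along a path $\alpha$.

\begin{theorem}\label{composing}
If $\alpha\colon C_M\to C_N$ is an atom, then $F_\alpha\cong\RHom(\cT_{MN},-)$. Consequently, up to natural isomorphism, $F_g$ is well defined for every morphism $g$ of $\cG$, and $F_{hg}\cong F_h\circ F_g$.
\end{theorem}

\begin{proof}
We induct on the length. For length zero, $\cT_{MM}\cong A_M$ by Lemma \ref{trunc}(2). Assume the claim for $\alpha\colon C_M\to C_N$, and suppose that $s_i\alpha\colon C_M\to C_{N'}$ is again an atom. Then $F_{s_i\alpha}\cong\RHom(Z,-)$, where $Z=\cT_{NN'}\Lt_{A_N}\cT_{MN}$.

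The path $\alpha$ does not cross the hyperplane crossed by $s_i$, so Lemma \ref{wall} applies. Together with two uses of \eqref{left}, it gives isomorphisms of $A_{N'}$-$\Lambda_M$-complexes
\[
Z\cong\cT_{NN'}\Lt_{\Lambda_N}T_{MN}\cong A_{N'}\Lt_{\Lambda_{N'}}T_{NN'}\Lt_{\Lambda_N}T_{MN}\cong A_{N'}\Lt_{\Lambda_{N'}}T_{MN'}.
\]
In particular $Z$ has cohomology only in degrees $-1$ and $0$. By Lemma \ref{trunc}(2),
\[
Z\cong\tr(Z\Lt_{\Lambda_M}A_M)\cong\cT_{MN'}
\]
as $A_{N'}$-$A_M$-complexes. This completes the induction. Atoms with the same endpoints therefore give isomorphic equivalences, which proves the last sentence.
\end{proof}

\section{Faithfulness}\label{faithfulness}

\subsection{Complexes Attached to Paths}
Objects of $\Kb(\proj A_M)$ are represented by \emph{minimal} complexes, those whose differentials are radical maps. Let $\cU\subset\Kb(\proj A_M)$ consist of the objects with no cohomology in positive degrees. Equivalently, their minimal complexes have no terms in positive degrees. We use the same letter for every $M$.

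For an object $P$, let $\langle P\rangle$ be the smallest full subcategory that contains $P$ and is closed under $[1]$, extensions and summands. Thus $\cU=\langle A_M\rangle$.

\begin{notation}
For a morphism $g\colon C_M\to C_N$ of $\cG$, put $\cT_g=F_g^{-1}(A_N)$, a basic tilting complex over $A_M$. Put also
\[
\cU_g=F_g^{-1}(\cU)=\langle\cT_g\rangle=\{X\in\Kb(\proj A_M)\mid\Hom(\cT_g,X[p])=0\text{ for all }p>0\}.
\]
\end{notation}

In the order of \cite{AI}, the condition $X\in\cU_g$ reads $\cT_g\geq X$. Directly from the definitions,
\begin{equation}\label{transport}
F_g(\cT_{hg})\cong\cT_h\qquad\text{and}\qquad F_g(\cU_{hg})=\cU_h.
\end{equation}
If $\alpha\colon C_M\to C_N$ is an atom, then $\cT_\alpha\cong\cT_{MN}$ by Theorem \ref{composing}.

\begin{lemma}\label{local}
Consider paths starting at $C_M$.
\begin{enumerate}
\item $\cU_{s_i}$ consists of those minimal $X\in\cU$ for which $P_i$ is not a summand of $X^0$.
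\item For any $i$ and $j$ there is an atom $\delta$ that begins with $s_i$, also begins with $s_j$, and satisfies $\cU_{s_i}\cap\cU_{s_j}\subseteq\cU_\delta$.
\item $\cT_{\Delta^mg}\cong\cT_g[m]$ for every morphism $g$ and every $m\in\mathbb{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation. Let $\alpha\colon C_M\to C_N$ be an atom, and let $X\in\cU$ be minimal.
\begin{itemize}
\item[$(*)$] If $X^0$ is a sum of projectives $P_k$ with $M_k\in\add N$, then $X\in\cU_\alpha$.
\end{itemize}
Indeed, $X$ is an extension of $X^0$ and a complex in degrees $\leq-1$. By Corollary \ref{shape}(1), the first lies in $\add\cT_\alpha$, and the second lies in $\cU_\alpha$ because $\cT_\alpha$ is two-term.

(1) The class described is contained in $\cU_{s_i}$ by $(*)$. It equals $\{X\in\cU\mid\Hom(X,S_i)=0\}$, so it is closed under $[1]$, extensions and summands. By Corollary \ref{shape}(2), it contains $\cT_{s_i}$, whose degree zero term is $\uHom_R(M,V_i\oplus M/M_i)$. Hence it contains $\langle\cT_{s_i}\rangle=\cU_{s_i}$.

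(2) Put $\theta=\sum_{k\neq i,j}[M_k]$. For small $\varepsilon>0$, the point $\theta+\varepsilon[M]$ lies in $C_M$, and $\theta-\varepsilon[M]$ lies in some chamber $C_N$. The hyperplanes separating these two chambers are exactly those containing $\theta$. They include the walls crossed by $s_i$ and $s_j$. By Lemma \ref{atoms}(1), an atom $\delta\colon C_M\to C_N$ begins with each of $s_i$ and $s_j$.

Suppose that a maximal rigid module has all the $M_k$ with $k\neq i,j$ as summands. By \eqref{chamber}, the wall for mutation at one of these summands does not contain $\theta$, so $\delta$ does not cross it. Thus $\delta$ never mutates these summands, and they all belong to $N$. Now (1) and $(*)$ give the inclusion.

(3) Choose an exact sequence $0\to M/R\to L\to N\to0$ in $\CM R$ with $L$ free, such that $N=R\oplus\bigoplus_k\Omega^{-1}M_k$ is basic. Since $\Omega^{-1}$ is an autoequivalence of the stable category, $N$ is maximal rigid. As $[\Omega^{-1}M_k]=-[M_k]$, its chamber is $-C_M$. So $\cT_\Delta\cong A_M[1]$ by Corollary \ref{shape}(2). This holds at every chamber, and the claim follows from \eqref{transport}.
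\end{proof}

By (1) and \eqref{transport}, $\cU_{s_i\alpha}\subseteq\cU_\alpha$ for every $\alpha$. Hence $\cU_\beta\subseteq\cU_\alpha$ whenever $\beta$ begins with $\alpha$. The converse is the key step.

\subsection{The Induction}

\begin{proposition}\label{key}
Let $\alpha$ and $\beta$ be positive paths with the same source. If $\cT_\beta\in\cU_\alpha$, then $\beta$ begins with $\alpha$.
\end{proposition}

\begin{proof}
We induct on the length of $\beta$, for all sources and all $\alpha$ at once. There is nothing to prove if $\alpha$ has length zero, so let $s_i$ be its first arrow. Then $\cT_\beta\in\cU_{s_i}$. Since $A_M\notin\cU_{s_i}$ by Lemma \ref{local}(1), the path $\beta$ has positive length. Let $s_j$ be its first arrow. The inductive hypothesis gives the following.
\begin{itemize}
\item[$(\dagger)$] If $\gamma$ is positive, $\cT_\beta\in\cU_\gamma$, and $\beta$ and $\gamma$ both begin with some arrow $s$, then $\beta$ begins with $\gamma$.
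\end{itemize}
To see this, write $\beta\sim\beta's$ and $\gamma\sim\gamma's$. Then $\cT_{\beta'}\in\cU_{\gamma'}$ by \eqref{transport}. As $\beta'$ is shorter than $\beta$, it begins with $\gamma'$.

Now take $\delta$ as in Lemma \ref{local}(2), so that $\cT_\beta\in\cU_{s_i}\cap\cU_{s_j}\subseteq\cU_\delta$. By $(\dagger)$ with $s=s_j$, the path $\beta$ begins with $\delta$, and hence with $s_i$. By $(\dagger)$ with $s=s_i$, it begins with $\alpha$.
\end{proof}

\begin{theorem}\label{faithful}
Let $g$ and $h$ be morphisms of $\cG$ with source $C_M$. If $\cT_g\cong\cT_h$, then $g=h$. In particular $g\mapsto F_g$ is faithful, and the induced homomorphism $\pi_1(\mathbb{C}^n\setminus\cH_{\mathbb C})\to\Auteq\Db(A_M)$ is injective.
\end{theorem}

\begin{proof}
By Lemma \ref{atoms}(3), for some $m$ both $\Delta^mg$ and $\Delta^mh$ are represented by positive paths, say $\alpha$ and $\beta$. Lemma \ref{local}(3) gives $\cT_\alpha\cong\cT_\beta$. By Proposition \ref{key}, each of $\alpha$ and $\beta$ begins with the other. They therefore have the same length, so $\alpha\sim\beta$ and $g=h$. For the remaining statements, note that $F_g\cong F_h$ implies $\cT_g\cong\cT_h$.
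\end{proof}

\section{The Derived Equivalence Class}\label{class}

It remains to see that every tilting complex is reached. We move towards it one wall at a time, as in \cite{A}. Proposition \ref{key} guarantees that the process stops.

\begin{proposition}\label{reach}
If $P\in\cU$ is a basic tilting complex over $A_M$, then $P\cong\cT_\alpha$ for some positive path $\alpha$ starting at $C_M$.
\end{proposition}

\begin{proof}
The objects $X$ such that $X[r]\in\langle P\rangle$ for some $r\geq0$ form a thick subcategory containing $P$. So we can fix $r\geq0$ with $\cT_{\Delta^r}\cong A_M[r]\in\langle P\rangle$.

Consider the positive paths $\alpha$ with $P\in\cU_\alpha$. The path of length zero is one of them. Each satisfies $\cT_{\Delta^r}\in\cU_\alpha$, so $\Delta^r$ begins with $\alpha$ by Proposition \ref{key}. Their lengths are therefore bounded, and we choose a longest one, $\alpha\colon C_M\to C_N$.

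Let $Q$ be the minimal complex representing $F_\alpha(P)$. It lies in $\cU$, and by the choice of $\alpha$ it lies in no $\cU_{s_i}$. By Lemma \ref{local}(1), every indecomposable projective $A_N$-module is a summand of $Q^0$.

Suppose that the lowest nonzero term of $Q$ is $Q^{-p}$, with $p>0$. Then there is a map $Q^{-p}\to Q^0$ outside the radical. It defines a chain map $Q\to Q[p]$, which is not null-homotopic because $Q$ is minimal. This is impossible for a tilting complex. So $Q=Q^0$ is a basic projective generator, that is, $Q\cong A_N$ and $P\cong\cT_\alpha$.
\end{proof}

The final theorem contains Theorems \ref{intro3} and \ref{intro5}. Part (1) is due to \cite{AW} and part (4) to \cite{Au1}.

\begin{theorem}\label{summary}
Let $M$ be maximal rigid.
\begin{enumerate}
\item The map $g\mapsto\cT_g$ is a bijection from the morphisms of $\cG$ with source $C_M$ to the isomorphism classes of basic tilting complexes over $A_M$.
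\item The complex $\cT_g$ is two-term if and only if $g$ is represented by an atom.
\item Let $F\colon\Db(A_M)\to\Db(B)$ be a standard equivalence, with $B$ basic. There is a unique morphism $g\colon C_M\to C_N$ such that $F\cong\varphi^*\circ F_g$ for some algebra isomorphism $\varphi\colon B\to A_N$, where $\varphi^*$ is restriction along $\varphi$. The equivalence $F$ is induced by a two-term complex if and only if $g$ is represented by an atom.
\item The basic algebras derived equivalent to $A_M$ are exactly the contraction algebras $A_N$. There are finitely many of them up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Injectivity is Theorem \ref{faithful}. Given a basic tilting complex $P$, choose $m$ with $P[m]\in\cU$. Then $P[m]\cong\cT_\alpha$ by Proposition \ref{reach}, and $P\cong\cT_{\Delta^{-m}\alpha}$ by Lemma \ref{local}(3).

(2) Atoms give two-term complexes, by Theorem \ref{composing} and Corollary \ref{shape}(1). Conversely, suppose that $\cT_g$ is two-term. Then $\cT_g\in\cU$, so by Proposition \ref{reach} and (1), $g$ is represented by a positive path $\alpha$. For degree reasons $\cT_\Delta\cong A_M[1]$ lies in $\cU_\alpha$. Thus $\Delta$ begins with $\alpha$, and $\alpha$ is an atom by Lemma \ref{atoms}(2).

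(3) The complex inducing $F$ is $F^{-1}(B)$, a basic tilting complex. By (1) it is isomorphic to $\cT_g$ for a unique $g\colon C_M\to C_N$, and no other morphism can satisfy the statement. Write $F\circ F_g^{-1}\cong\RHom(Z,-)$ for a two-sided tilting complex $Z$. Over $A_N$ we have $Z\cong F_gF^{-1}(B)\cong A_N$. So $Z$ is isomorphic to a bimodule that is free of rank one on the right. After choosing a generator, its action map is an isomorphism $\varphi\colon B\to A_N$, and $\RHom(Z,-)\cong\varphi^*$. The last sentence of (3) follows from (2).

(4) This follows from (3) and Theorem \ref{square}, since $\cH$ has finitely many chambers.
\end{proof}

\end{document}
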